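\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The Constant in Yomdin's Sard Theorem]{The Constant in Yomdin's Sard Theorem and Transversality in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A near-critical value of a polynomial map $\R^n\to\R^m$, $m\leq n$, is a value taken at a point of the unit ball where the singular values of the derivative lie below given bounds $\Lambda_i$. We show that in degree $D\geq 2$ the largest possible $\eps$-covering number of the set of near-critical values is $D^{n-m}\prod_{i=1}^m(D+\Lambda_i/\eps)$, up to a factor $C^n$ with $C$ absolute. Up to such a factor, this determines the constant in Yomdin's quantitative Sard theorem in all of its parameters. The proof bounds a symplectic volume in the cotangent bundle of the target. It also gives explicit estimates for maps of finite smoothness and for quantitative transversality.
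\end{abstract}

\maketitle

\section{Introduction}

A near-critical value of a differentiable map $f:\R^n\to\R^m$, $m\leq n$, is a value taken at a point of the unit ball where the singular values $\lambda_1\geq\dots\geq\lambda_m$ of the derivative do not exceed given numbers $\Lambda_1\geq\dots\geq\Lambda_m$. We write $\Delta(f,\Lambda)$ for the set of these values. The notion is due to Yomdin \cite{Y}, who used it to turn Sard's theorem into an inequality that survives small perturbations of the map.

Let $M(\eps,A)$ be the number of balls of radius $\eps$ needed to cover a set $A$. Yomdin's theorem says that if $f$ is a polynomial map of degree at most $D$, then
\begin{equation}\label{yomdin}
M(\eps,\Delta(f,\Lambda))\leq C(n,m,D)\sum_{i=0}^m\frac{\Lambda_1\cdots\Lambda_i}{\eps^i},
\end{equation}
see \cite{Y}, \cite{YC}. The coefficients of $f$ do not enter. His theorem for maps of finite smoothness follows from \eqref{yomdin} by Taylor approximation. The dependence on $\Lambda$ and $\eps$ is optimal, but the theorem leaves open the problem of finding the size of $C(n,m,D)$. The dependence on $D$ matters for analytic maps, which are approximated by polynomials of growing degree. The dependence on $n$ and $m$ matters for large systems of equations.

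Two cases of the corresponding problem for the measure of $\Delta(f,\Lambda)$ are well understood. If $m=n$, the change of variables formula bounds this measure by $\Lambda_1\cdots\Lambda_n$ times the volume of the ball. If $m=1$, one selects on each level set a point where $|\nabla f|$ is least. Generically these points lie on curves cut out by Lagrange equations of degree $O(D)$, whose length can be bounded by B\'ezout's theorem and Crofton's formula. The measure of $\Delta(f,\Lambda)$ is at most $\Lambda_1$ times that length. D'Acunto and Kurdyka \cite{DK} used such curves to obtain explicit bounds for the length of gradient trajectories.

For general $m$, the known proofs treat the set of near-critical points as a semialgebraic set. Yomdin and Comte \cite[Corollary 7.4]{YC} bound the Vitushkin variations of $\Delta(f,\Lambda)$, from which bounds for its measure and covering numbers follow, but their constants are not explicit in $n$. The strongest general result known to us is due to Lerario, Rizzi and Tiberio \cite[Theorem G]{LRT1} and rests on their approximate definable choice theorem \cite{LRT2}. They bound the $i$-th variation by
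\[
c(m)\,n^m\,\beta(D,m)^n\,\Lambda_1\cdots\Lambda_i .
\]
This is exponential in $n$ for fixed $m$ and $D$. The factor $c(m)$ and the base $\beta(D,m)$ depend on $m$, however, and the term $n^m$ alone is superexponential when $m$ is proportional to $n$.

We determine the constant up to a factor $C^n$, where $C$ is absolute. Put $\Lambda_i=0$ for $i>m$. Then, for all $m\leq n$, $D\geq2$, $\Lambda$ and $\eps$,
\[
4^{-n}\prod_{i=1}^n\Bigl(D+\frac{\Lambda_i}{\eps}\Bigr)
\leq\sup_{\deg f\leq D}M(\eps,\Delta(f,\Lambda))
\leq1440^n\prod_{i=1}^n\Bigl(D+\frac{\Lambda_i}{\eps}\Bigr)
\]
(Theorem \ref{entropy}). In particular, the best constant in \eqref{yomdin} lies between $(D-1)^n$ and $(2880D)^n$. The analogous result for measure needs a bound only on the product of the singular values, and there the correct power of the degree is $D^{n-m}$ (Theorem \ref{jacobian}). We have not determined the best base of the exponential. Our results concern measure and covering numbers, and we do not bound the variations of order less than $m$.

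The difficulty is that the set of near-critical points is itself complicated. Its usual description involves determinants of degree up to $2m(D-1)$, and B\'ezout's theorem for these costs a factor of order $m^n$. We avoid determinants by introducing a single covector $\xi$ in the target. If the derivative $f'(x)$ is small in many directions, then the $\xi$ with $|f'(x)^T\xi|\leq1$ fill a large ellipsoid. It therefore suffices to bound the volume of the set of all such pairs $(f(x),\xi)$, and these are described by conditions of low degree. The Liouville form of the target pulls back to that of the source, so the volume can be estimated on the source side, where position and momentum are both bounded. The same property of the Liouville form underlies the qualitative microlocal Bertini--Sard theorem of Kashiwara and Schapira \cite[Section 8.3]{KS}. We make it quantitative by selecting points through a minimization, as in \cite{DK}.

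As an application, we obtain transversality estimates with no hypothesis on the size of $f$ (Theorem \ref{transverse}). For instance, let $y$ be a random point of the unit ball of $\R^m$. With probability at least $1-2^{-n}$, at \emph{every} solution of $f(x)=y$ in the unit ball, fewer than $n/10$ singular values are below $(1440D)^{-10}$. This threshold is independent of both dimensions. We also prove a real analytic version of the estimate of Donaldson \cite{Do} and Auroux \cite{Au}, with the explicit exponent $n$ on the logarithm (Corollary \ref{analytic}).

The paper is arranged as follows. Sections \ref{s2} and \ref{s3} collect the definitions and the classical tools. Section \ref{s4} introduces a subset of the cotangent bundle of the target and states the bound for its volume. Section \ref{s5} converts this bound into an integral inequality. Section \ref{s6} deduces the estimates for near-critical values and shows that they are sharp. Section \ref{s7} treats maps of finite smoothness, and Section \ref{s8} treats transversality. Section \ref{s9}, which can be read directly after Section \ref{s4}, proves the volume bound. Appendix \ref{app} proves the weighted form of B\'ezout's theorem that we use.

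\begin{remark}
In \cite{LRT1} and \cite{LRT2} the degree is called $d$, a letter we keep for the exterior derivative, and near-critical points are called almost-critical. Those papers work in a ball of arbitrary radius $\rho$. Our estimates for covering numbers transfer to that setting on replacing each $\Lambda_i$ by $\rho\Lambda_i$.
\end{remark}

\section{Review of near-critical values}\label{s2}

\begin{convention}
Throughout, $m$, $n$ and $D$ are positive integers with $m\leq n$. Vectors carry the Euclidean norm, and linear and multilinear maps carry the operator norm. We write $B$ for the closed unit ball of $\R^n$ and $\kappa_j$ for the volume of the unit ball of $\R^j$. Except in Section \ref{s7} and Corollary \ref{analytic}, the letter $f$ denotes a map $\R^n\to\R^m$ whose components are polynomials of degree at most $D$.
\end{convention}

\begin{definition}
Let $g:B\to\R^m$ be a $C^1$ map. Its \emph{singular values} at $x$,
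\[
\lambda_1(x)\geq\dots\geq\lambda_m(x)\geq0,
\]
are the square roots of the eigenvalues of $g'(x)g'(x)^T$. For real numbers $\Lambda_1\geq\dots\geq\Lambda_m\geq0$, the sets of \emph{near-critical points} and \emph{near-critical values} are
\[
\Sigma(g,\Lambda)=\{x\in B:\lambda_i(x)\leq\Lambda_i\text{ for }1\leq i\leq m\},
\qquad
\Delta(g,\Lambda)=g(\Sigma(g,\Lambda)).
\]
We set $\Lambda_i=0$ for $m<i\leq n$.
\end{definition}

\begin{definition}
For $\eps>0$, the \emph{covering number} $M(\eps,A)$ of a bounded subset $A$ of a Euclidean space is the least number of closed balls of radius $\eps$ whose union contains $A$.
\end{definition}

\begin{remark}\label{basic}
(i) A maximal subset of $A$ with mutual distances greater than $\eps$ has at least $M(\eps,A)$ elements, since the $\eps$-balls around its points cover $A$.

(ii) Applying this to $B$ and comparing volumes, one sees that for $0<\rho\leq1$ the ball $B$ is covered by at most $(3/\rho)^n$ balls of radius $\rho$ with centers in $B$.

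(iii) By the minimax principle, adding a matrix of norm at most $t$ to a given matrix changes each singular value by at most $t$.
\end{remark}

\section{Review of the area formula and B\'ezout's theorem}\label{s3}

The first tool is the change of variables formula for maps that need not be injective. It follows from \cite[Theorem 3.2.3]{Fe}, applied in charts.

\begin{prop}\label{area}
Let $Z$ be a smooth $N$-manifold, let $Z_0\subset Z$ be compact, and let $g:Z\to\R^N$ be smooth. Let $\nu(t)$ be the number of points of $Z_0\cap g^{-1}(t)$ at which the derivative of $g$ is invertible. Then
\[
\vol g(Z_0)\leq\int_{Z_0}|dg_1\wedge\dots\wedge dg_N|=\int_{\R^N}\nu(t)\,dt .
\]
\end{prop}

The second tool bounds the multiplicity $\nu$.

\begin{definition}
Assign positive integer \emph{weights} $w_1,\dots,w_N$ to the variables $z_1,\dots,z_N$. The \emph{weighted degree} of a polynomial is the maximum of $\sum_jw_jk_j$ over the monomials $z_1^{k_1}\cdots z_N^{k_N}$ occurring in it. A common zero of $N$ polynomials in these variables is \emph{nondegenerate} if their Jacobian matrix is invertible there.
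\end{definition}

\begin{prop}\label{bezout}
Let $e_1,\dots,e_N$ be positive integers, and let $g_i$ be a polynomial of weighted degree at most $e_i$ for $1\leq i\leq N$. Then $g_1,\dots,g_N$ have at most
\[
\frac{e_1\cdots e_N}{w_1\cdots w_N}
\]
nondegenerate common zeros in $\C^N$.
\end{prop}

This is a standard variant of B\'ezout's theorem. A proof is included in Appendix \ref{app}.

\section{The cotangent image of a polynomial map}\label{s4}

Fix $f$ and two positive numbers $\eps$ and $\delta$. The first is the accuracy with which values of $f$ are observed. The second is the radius of the ball in the target to which we restrict attention.

Let $X=\R^n\times\R^m\times\R^m\times\R^m$, with coordinates $(x,u,a,b)$. Define polynomial maps on $X$ by
\begin{equation}\label{coords}
\begin{aligned}
y&=f(x)+\eps u, &\qquad v&=\frac{y}{\delta},\\
\xi&=\frac{a}{D\eps}+\frac{b}{D\delta}, &\qquad \eta&=\frac{1}{D\eps}f'(x)^Ta .
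\end{aligned}
\end{equation}
Thus $y$, $v$ and $\xi$ take values in $\R^m$, while $\eta$ takes values in $\R^n$. We think of $\xi$ as a covector at $y$, written as a sum of two terms. The covector $\eta$ at $x$ is the pullback of the first term. The second term serves to localize the estimates in the target.

\begin{lemma}\label{symplectic}
On $X$ we have
\[
\sum_{j=1}^md\xi_j\wedge dy_j
=\sum_{i=1}^nd\eta_i\wedge dx_i
+\frac1D\sum_{j=1}^mda_j\wedge du_j
+\frac1D\sum_{k=1}^mdb_k\wedge dv_k .
\]
\end{lemma}

\begin{proof}
Pair the first term of $\xi$ with $dy=f'(x)\,dx+\eps\,du$ and the second with $dy=\delta\,dv$. This gives
\[
\xi\cdot dy=\eta\cdot dx+\frac1D\,a\cdot du+\frac1D\,b\cdot dv .
\]
Now take exterior derivatives.
\end{proof}

\begin{definition}\label{image}
Let $\Phi=(y,\xi):X\to\R^{2m}$, and let $A\subset X$ be the compact set defined by
\[
|x|\leq1,\qquad|u|\leq1,\qquad|v|\leq1,\qquad|\eta|^2+|a|^2+|b|^2\leq1 .
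\]
The \emph{cotangent image} of $f$ is the compact set $E=\Phi(A)$.
\end{definition}

\begin{thm}\label{volume}
The cotangent image satisfies
\[
\vol E\leq12^n\,60^m\,D^{n-m}\,\kappa_{2m}.
\]
\end{thm}

The right-hand side does not involve $\eps$, $\delta$ or the coefficients of $f$. We draw the consequences of this theorem first and prove it in Section \ref{s9}.

\section{The integral inequality}\label{s5}

We keep the notation of Section \ref{s4}.

\begin{definition}
For $x\in B$ and $1\leq i\leq m$, put
\[
s_i(x)=\min\{\lambda_i(x)+D\eps,\ D\delta\}.
\]
For $y\in\R^m$, put
\[
W(y)=\max\Bigl\{\frac1{s_1(x)\cdots s_m(x)}:\ x\in B,\ |f(x)-y|\leq\eps\Bigr\},
\]
with $W(y)=0$ if there is no such $x$.
\end{definition}

The functions $s_i$ are continuous and positive, and $B$ is compact. Hence $W$ is upper semicontinuous, and in particular measurable.

\begin{thm}\label{integral}
For all $\eps,\delta>0$,
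\[
\int_{|y|\leq\delta}W(y)\,dy\leq720^n\,D^{n-m}\,\kappa_m .
\]
\end{thm}

\begin{proof}
Suppose that $|y|\leq\delta$, $x\in B$ and $|f(x)-y|\leq\eps$. Put $u=(y-f(x))/\eps$. In this proof we take components of vectors in $\R^m$ with respect to an orthonormal basis in which $f'(x)f'(x)^T$ is diagonal, with entries $\lambda_i(x)^2$.

We claim that $(y,\xi)\in E$ whenever $\sum_is_i(x)^2\xi_i^2\leq1$. Let $S$ be the set of $i$ for which $s_i(x)=\lambda_i(x)+D\eps$, and put
\[
(a_i,b_i)=
\begin{cases}
(D\eps\,\xi_i,\ 0),&i\in S,\\
(0,\ D\delta\,\xi_i),&i\notin S.
\end{cases}
\]
Then $\Phi(x,u,a,b)=(y,\xi)$, and
\[
|\eta|^2+|a|^2+|b|^2
=\sum_{i\in S}\bigl(\lambda_i(x)^2+D^2\eps^2\bigr)\xi_i^2+\sum_{i\notin S}D^2\delta^2\xi_i^2
\leq\sum_is_i(x)^2\xi_i^2\leq1 .
\]
So $(x,u,a,b)\in A$, which proves the claim.

The ellipsoid in the claim has volume $\kappa_m/(s_1(x)\cdots s_m(x))$. Hence the slice of $E$ over $y$ has volume at least $\kappa_mW(y)$. By Fubini's theorem and Theorem \ref{volume},
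\[
\kappa_m\int_{|y|\leq\delta}W(y)\,dy\leq\vol E\leq720^nD^{n-m}\kappa_{2m}.
\]
Finally $\kappa_{2m}\leq\kappa_m^2$, because the unit ball of $\R^{2m}$ lies in the product of two unit balls of $\R^m$.
\end{proof}

\section{The size of the set of near-critical values}\label{s6}

This section contains the two main results.

\begin{thm}\label{entropy}
Let $\eps>0$, and put $\Pi=\prod_{i=1}^n(D+\Lambda_i/\eps)$.

{\rm(i)} Every $f$ satisfies $M(\eps,\Delta(f,\Lambda))\leq1440^n\,\Pi$.

{\rm(ii)} If $D\geq2$, some $f$ satisfies $M(\eps,\Delta(f,\Lambda))\geq4^{-n}\,\Pi$.
\end{thm}

\begin{thm}\label{jacobian}
Let $\theta\geq0$, and let $\Delta_\theta(f)$ be the image under $f$ of the set of $x\in B$ with $\lambda_1(x)\cdots\lambda_m(x)\leq\theta$.

{\rm(i)} Every $f$ satisfies $\vol\Delta_\theta(f)\leq720^n\,D^{n-m}\,\kappa_m\,\theta$.

{\rm(ii)} If $D\geq2$, some $f$ satisfies $\vol\Delta_\theta(f)\geq2^{-n}\,D^{n-m}\,\kappa_m\,\theta$.
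\end{thm}

The lower bounds use sums of polynomials in separate variables, the device behind Kupka's counterexample to Sard's theorem in Hilbert space \cite{Ku}. We need it in the following form, whose proof closes the section.

\begin{lemma}\label{many}
Let $N\geq0$, $D\geq2$ and $R>0$. There is a polynomial $h:\R^N\to\R$ of degree at most $D$ with $(D-1)^N$ critical points in the ball $|t|<1/2$ whose values differ pairwise by more than $R$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{entropy}]
(i) Let $y_1,\dots,y_k\in\Delta(f,\Lambda)$ have mutual distances greater than $\eps$. The closed balls of radius $\eps/2$ around them are disjoint. Choose $\delta$ so large that they all lie in the ball $|y|\leq\delta$, and form $W$ with the parameters $\eps/2$ and $\delta$. On each of the $k$ balls,
\[
W\geq\prod_{i=1}^m(\Lambda_i+D\eps/2)^{-1}.
\]
Each ball has volume $\kappa_m(\eps/2)^m$, so Theorem \ref{integral} gives
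\[
k\leq720^nD^{n-m}\prod_{i=1}^m\Bigl(D+\frac{2\Lambda_i}{\eps}\Bigr)\leq1440^n\,\Pi .
\]
Now apply Remark \ref{basic}(i).

(ii) Let $r\leq m$ be the number of indices $i$ with $\Lambda_i\geq D\eps$. Write points of $\R^n$ as $(z,t)\in\R^r\times\R^{n-r}$. Take $h$ from Lemma \ref{many} with $N=n-r$ and $R=\Lambda_1+2\eps$, and put
\begin{equation}\label{example}
f(z,t)=(\Lambda_1z_1,\dots,\Lambda_rz_r,0,\dots,0)+(h(t),0,\dots,0).
\end{equation}
If $t$ is one of the critical points provided by the lemma and $|z|\leq1/2$, then $(z,t)\in B$, and the singular values there are $\Lambda_1,\dots,\Lambda_r,0,\dots,0$. Thus $\Delta(f,\Lambda)$ contains $(D-1)^{n-r}$ ellipsoids of dimension $r$ with semiaxes $\Lambda_1/2,\dots,\Lambda_r/2$. Their mutual distances exceed $2\eps$. A ball of radius $\eps$ meets at most one of them, in a set of $r$-dimensional volume at most $\kappa_r\eps^r$. Therefore
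\begin{equation}\label{lower}
M(\eps,\Delta(f,\Lambda))\geq(D-1)^{n-r}\prod_{i=1}^r\frac{\Lambda_i}{2\eps}.
\end{equation}
For $i\leq r$ we have $D+\Lambda_i/\eps\leq4\cdot\Lambda_i/(2\eps)$. For $i>r$ we have $D+\Lambda_i/\eps\leq2D\leq4(D-1)$. So the right-hand side of \eqref{lower} is at least $4^{-n}\Pi$.
\end{proof}

\begin{cor}
The least constant for which \eqref{yomdin} holds satisfies
\[
(D-1)^n\leq C(n,m,D)\leq(2880D)^n .
\]
\end{cor}

\begin{proof}
With $r$ as above, $\Pi\leq2^mD^{n-r}\Lambda_1\cdots\Lambda_r/\eps^r$, which gives the upper bound. The lower bound is trivial for $D=1$, and for $D\geq2$ it is \eqref{lower} with all $\Lambda_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobian}]
(i) Let $L$ be the maximum of $\lambda_1$ on $B$, and choose $\delta>0$ with $|f|\leq\delta$ on $B$. If $x\in B$ and $\lambda_1(x)\cdots\lambda_m(x)\leq\theta$, then
\[
\prod_{i=1}^ms_i(x)\leq\prod_{i=1}^m(\lambda_i(x)+D\eps)\leq\theta_\eps,
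\qquad\text{where }\theta_\eps=\theta+(L+D\eps)^m-L^m .
\]
So $W\geq1/\theta_\eps$ on $\Delta_\theta(f)$. Apply Theorem \ref{integral} and let $\eps\to0$.

(ii) Use the map \eqref{example} with $r=m$ and $\Lambda_1=\dots=\Lambda_m=\theta^{1/m}$. Then $\Delta_\theta(f)$ contains $(D-1)^{n-m}$ disjoint balls, each of volume $2^{-m}\kappa_m\theta$, and $D-1\geq D/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
For $N=0$ take $h=0$. Otherwise choose a polynomial $g$ of degree $D$ in one variable whose derivative has $D-1$ simple real zeros, all of absolute value less than $1/(2\sqrt N)$. For $\alpha\in\R^N$ put
\[
h_\alpha(t)=g(t_1)+\dots+g(t_N)+\alpha\cdot t .
\]
The polynomial $h_0$ has $(D-1)^N$ nondegenerate critical points in the ball $|t|<1/2$. For small $\alpha$ they persist as distinct critical points $t^\mu(\alpha)$ of $h_\alpha$ in that ball, depending smoothly on $\alpha$. The critical value $c_\mu(\alpha)=h_\alpha(t^\mu(\alpha))$ has gradient $t^\mu(\alpha)$. For $\mu\neq\mu'$ the function $c_\mu-c_{\mu'}$ therefore has nonzero gradient, and its zero set has measure zero. Choose a small $\alpha$ outside all these zero sets, and let $h$ be a large multiple of $h_\alpha$.
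\end{proof}

\section{Maps of finite smoothness}\label{s7}

Yomdin's passage from polynomials to $C^k$ maps \cite{Y} loses only an exponential factor, so it gives the following explicit form of his theorem for such maps.

\begin{thm}\label{smooth}
Let $k\geq1$, and let $f:B\to\R^m$ be a $C^k$ map with $\|f^{(k)}(x)\|\leq k!\,K$ for all $x\in B$. For $\eps>0$ put $D_\eps=k\max\{1,(2K/\eps)^{1/k}\}$. Then
\[
M(\eps,\Delta(f,\Lambda))\leq8640^n\prod_{i=1}^n\Bigl(D_\eps+\frac{\Lambda_i}{\eps}\Bigr).
\]
\end{thm}

\begin{proof}
Put $\rho=k/D_\eps$, so that $\rho\leq1$ and $K\rho^k\leq\eps/2$. Fix $x_0\in B$. Let $T$ be the Taylor polynomial of $f$ of order $k-1$ at $x_0$, and put $g(z)=T(x_0+\rho z)$. If $z\in B$ and $x=x_0+\rho z\in B$, Taylor's formula gives
\[
|f(x)-g(z)|\leq K\rho^k\leq\frac\eps2,
\qquad
\|\rho f'(x)-g'(z)\|\leq kK\rho^k\leq\frac{k\eps}2 .
\]
If also $x\in\Sigma(f,\Lambda)$, then Remark \ref{basic}(iii) shows that $z\in\Sigma(g,\Lambda')$, where $\Lambda_i'=\rho\Lambda_i+k\eps/2$ for $i\leq m$. By Theorem \ref{entropy}(i) with $D=k$,
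\[
M(\eps/2,\Delta(g,\Lambda'))
\leq1440^n\prod_{i=1}^n\Bigl(2k+\frac{2\rho\Lambda_i}{\eps}\Bigr)
=(2880\rho)^n\prod_{i=1}^n\Bigl(D_\eps+\frac{\Lambda_i}{\eps}\Bigr).
\]
Doubling the radii of the balls in this cover, we cover the image under $f$ of the part of $\Sigma(f,\Lambda)$ within distance $\rho$ of $x_0$. By Remark \ref{basic}(ii), at most $(3/\rho)^n$ points $x_0$ are needed.
\end{proof}

\section{Quantitative transversality}\label{s8}

So far $\delta$ has been taken large. Keeping it fixed allows us to drop all hypotheses on the larger singular values.

\begin{thm}\label{transverse}
Let $c$ be an integer with $1\leq c\leq m$, let $\delta>0$, and let $\eps,\gamma\geq0$. Let $Y$ be the set of $y$ with $|y|\leq\delta$ for which there is an $x\in B$ such that $|f(x)-y|\leq\eps$ and at least $c$ singular values of $f$ at $x$ are at most $\gamma$. Then
\[
\frac{\vol Y}{\kappa_m\delta^m}\leq(720D)^n\Bigl(\frac{\gamma+D\eps}{D\delta}\Bigr)^c .
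\]
\end{thm}

\begin{proof}
The set $Y$ is compact and increases with $\eps$, so it suffices to treat $\eps>0$. At a point $x$ as in the statement, $c$ of the numbers $s_i(x)$ are at most $\gamma+D\eps$, and the others are at most $D\delta$. Hence $W\geq(\gamma+D\eps)^{-c}(D\delta)^{c-m}$ on $Y$, and Theorem \ref{integral} gives the result.
\end{proof}

\begin{example}
Take $\delta=1$, $\eps=0$, $\gamma=(1440D)^{-10}$ and $c=\lceil n/10\rceil$, assuming that $c\leq m$. The bound is then at most $(720D)^n(1440D)^{-n}=2^{-n}$. This is the statement made in the introduction, which is vacuous if $c>m$.
\end{example}

The next result follows by truncating a power series, as in \cite{Do}. The estimates of \cite{Do} and \cite{Au} concern approximately holomorphic maps, and they involve an unspecified power of the logarithm.

\begin{cor}\label{analytic}
Let $f$ be a holomorphic map to $\C^m$, defined near the ball $\{z\in\C^n:|z|\leq2\}$, which is real at real points and satisfies $|f|\leq1$ on this ball. Let $0<\eps\leq1/2$, and put
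\[
\delta=8\bigl(7200\log_2(1/\eps)\bigr)^n\eps .
\]
Then at least half, by measure, of the points $y\in\R^m$ with $|y|\leq\delta$ have the following property: $\lambda_m(x)>\eps$ for every $x\in B$ with $|f(x)-y|\leq\eps$.
\end{cor}

\begin{proof}
Put $\ell=\log_2(1/\eps)\geq1$ and $D=\lceil9\ell\rceil\leq10\ell$. Since $(4/3)^9>12$, we have $6(3/4)^D\leq6\cdot12^{-\ell}\leq\eps$.

Let $f=\sum_jf_j$ be the expansion into homogeneous polynomials, and put $g=\sum_{j\leq D}f_j$. Cauchy's estimate on complex lines through $0$ gives $|f_j(z)|\leq(|z|/2)^j$. So $|f-g|\leq3(3/4)^D\leq\eps/2$ for $|z|\leq3/2$. Cauchy's estimate on discs of radius $1/2$ then gives $\|f'-g'\|\leq\eps$ on $B$.

If $y$ lacks the stated property, there is thus an $x\in B$ at which $|g(x)-y|\leq2\eps$ and the least singular value of $g$ is at most $2\eps$. By Theorem \ref{transverse} with $c=1$, the proportion of such $y$ is at most
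\[
(720D)^n\,\frac{2\eps+2D\eps}{D\delta}\leq\frac{4(7200\ell)^n\eps}{\delta}=\frac12 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{volume}}\label{s9}

We use the notation of Section \ref{s4}. The plan is to find an algebraic submanifold $Z\subset X$ of dimension $2m$, a bounded part of which covers $E$, and to integrate the $m$-th power of the identity of Lemma \ref{symplectic} over that part.

Define polynomial maps $P:X\to\R^n$ and $Q:X\to\R^m$ by
\begin{align*}
P&=x+\sum_{i=1}^n\eta_i\,\nabla_x\eta_i-\frac1\eps f'(x)^Tu,\\
Q&=b-\frac\eps\delta\,a-\frac1{D\delta}f'(x)\eta,
\end{align*}
where $\nabla_x$ is the gradient in $x$ with $u$, $a$ and $b$ held fixed. By the classical Sard theorem, the map $(P,Q)$ has a regular value $(p,q)$ of norm at most $1/4$. Put
\[
Z=\{P=p,\ Q=q\}.
\]
This is a closed submanifold of $X$ of dimension $(n+3m)-(n+m)=2m$. Put also
\[
\Psi=(\eta,\ x-p,\ a,\ u,\ b-q,\ v):X\to\R^{2n+4m},
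\qquad
Z_0=Z\cap\{|\Psi|^2\leq5\}.
\]
The set $Z_0$ is compact, since $x$, $u$, $a$ and $b$ are bounded on it.

Let $\mathcal T$ be the set of triples $\tau=(I,J,K)$ with $I\subset\{1,\dots,n\}$, with $J,K\subset\{1,\dots,m\}$, and with $|I|+|J|+|K|=m$. For $\tau\in\mathcal T$, let $\Psi_\tau:Z\to\R^{2m}$ be the map whose components are the pairs
\[
(\eta_i,\ x_i-p_i)\ \ (i\in I),\qquad
(a_j,\ u_j)\ \ (j\in J),\qquad
(b_k-q_k,\ v_k)\ \ (k\in K).
\]
We need two lemmas, which are proved after the main argument.

\begin{lemma}\label{cover}
$E\subset\Phi(Z_0)$.
\end{lemma}

\begin{lemma}\label{count}
Each fiber of $\Psi_\tau$ contains at most $4^n\,3^m\,2^{|I|}\,D^{n-|I|}$ points at which the derivative of $\Psi_\tau$ is invertible.
\end{lemma}

Raise both sides of the identity in Lemma \ref{symplectic} to the $m$-th exterior power and divide by $m!$. The summands on each side commute with one another and have square zero. Hence
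\begin{equation}\label{power}
\bigwedge_{j=1}^m(d\xi_j\wedge dy_j)=\sum_{\tau\in\mathcal T}D^{|I|-m}\,\Omega_\tau,
\end{equation}
where
\[
\Omega_\tau=\bigwedge_{i\in I}(d\eta_i\wedge dx_i)\wedge
\bigwedge_{j\in J}(da_j\wedge du_j)\wedge
\bigwedge_{k\in K}(db_k\wedge dv_k).
\]
On $Z$, the left-hand side of \eqref{power} is, up to sign, the pullback of the volume form of $\R^{2m}$ by $\Phi$. The form $\Omega_\tau$ is its pullback by $\Psi_\tau$.

The components of $\Psi_\tau$ are among those of $\Psi$, so $\Psi_\tau(Z_0)$ lies in the ball of radius $\sqrt5$, which has volume $5^m\kappa_{2m}$. The equality in Proposition \ref{area} and Lemma \ref{count} give
\[
\int_{Z_0}|\Omega_\tau|\leq4^n\,3^m\,2^{|I|}\,D^{n-|I|}\cdot5^m\kappa_{2m}.
\]
By Lemma \ref{cover}, the inequality in Proposition \ref{area}, and \eqref{power},
\[
\vol E\leq\sum_{\tau\in\mathcal T}D^{|I|-m}\int_{Z_0}|\Omega_\tau|
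\leq4^n\,15^m\,D^{n-m}\,\kappa_{2m}\sum_{\tau\in\mathcal T}2^{|I|}.
\]
Summing over all triples of subsets, regardless of their sizes, shows that $\sum_{\tau}2^{|I|}\leq3^n4^m$. This gives the bound of Theorem \ref{volume}.\qed

\begin{proof}[Proof of Lemma \ref{cover}]
Fix $(y,\xi)\in E$, and let $F=\Phi^{-1}(y,\xi)$. By \eqref{coords}, $F$ is parametrized by $(x,b)\in\R^n\times\R^m$, with
\[
u=\frac{y-f(x)}{\eps},\qquad a=D\eps\,\xi-\frac\eps\delta\,b .
\]
Consider on $F$ the function
\[
H=|x-p|^2+|b-q|^2+|\eta|^2+|u|^2+|a|^2 .
\]
It tends to infinity with $|(x,b)|$, so it attains its minimum at some point $z\in F$.

We compute the gradient of $H/2$ in the parameters $(x,b)$. When $x$ varies, $a$ stays fixed and $u$ has derivative $-f'(x)/\eps$. So the gradient in $x$ is $P-p$. When $b$ varies, $u$ stays fixed, $a$ has derivative $-\eps/\delta$ times the identity, and $\eta$ has derivative $-f'(x)^T/(D\delta)$. So the gradient in $b$ is $Q-q$. Both vanish at $z$, and therefore $z\in Z$.

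The fiber $F$ contains a point of $A$. At that point $|(x,b,\eta,u,a)|\leq\sqrt3$, so $H\leq(\sqrt3+1/4)^2<4$ there. Hence $H(z)<4$. The function $v=y/\delta$ is constant on $F$ and has norm at most $1$. Since $|\Psi|^2=H+|v|^2$, we conclude that $z\in Z_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
The fiber over $t\in\R^{2m}$ is the set of real solutions of
\begin{equation}\label{system}
P=p,\qquad Q=q,\qquad\Psi_\tau=t,
\end{equation}
where the components of $\Psi_\tau$ are now regarded as polynomials on $X$. This is a system of $n+3m$ equations in $n+3m$ unknowns. At a point of $Z$ the kernel of the derivative of $(P,Q)$ is the tangent space of $Z$. So a point of the fiber at which the derivative of $\Psi_\tau:Z\to\R^{2m}$ is invertible is a nondegenerate solution of \eqref{system}.

Give each coordinate of $x$ the weight $1$, and each coordinate of $u$, $a$ and $b$ the weight $D$. The product of the weights is $D^{3m}$. By \eqref{coords}, the components of $v$ and the entries of $f'(x)$ have weighted degree at most $D$. The $\eta_i$ and their derivatives in $x$ have weighted degree at most $2D$. We obtain the following bounds for the equations \eqref{system}.
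\[
\begin{array}{l|c|c}
\text{left-hand side}&\text{number of equations}&\text{weighted degree at most}\\
\hline
P&n&4D\\
Q&m&3D\\
\eta_i&|I|&2D\\
x_i-p_i&|I|&1\\
a_j,\ u_j,\ b_k-q_k,\ v_k&2(m-|I|)&D
\end{array}
\]
By Proposition \ref{bezout}, the number of nondegenerate solutions is at most
\[
\frac{(4D)^n\,(3D)^m\,(2D)^{|I|}\,D^{2(m-|I|)}}{D^{3m}}=4^n\,3^m\,2^{|I|}\,D^{n-|I|}.\qedhere
\]
\end{proof}

\appendix

\section{The weighted B\'ezout inequality}\label{app}

We deduce Proposition \ref{bezout} from the usual B\'ezout inequality: $N$ polynomials on $\C^N$ of degrees at most $e_1,\dots,e_N$ have at most $e_1\cdots e_N$ isolated common zeros, whether or not their common zero set has components of positive dimension (see \cite[Example 8.4.2]{Fu}).

Let $S$ be a finite set of nondegenerate common zeros of $g_1,\dots,g_N$. For each $j$, choose $c_j\in\C$ different from the $j$-th coordinates of all points of $S$. Put
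\[
\pi(t)=(c_1+t_1^{w_1},\dots,c_N+t_N^{w_N}).
\]
The polynomial $g_i\circ\pi$ has ordinary degree at most $e_i$. Each point of $S$ has exactly $w_1\cdots w_N$ preimages under $\pi$. All coordinates of these preimages are nonzero, so the derivative of $\pi$ is invertible there. They are therefore nondegenerate, and hence isolated, common zeros of the $g_i\circ\pi$. It follows that $|S|\,w_1\cdots w_N\leq e_1\cdots e_N$.\qed

\end{document}
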